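\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact Bounds on the Specific Heat of Pinned Quantum Elastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low temperature thermodynamics of a one-component quantum
elastic lattice pinned by disorder, without replicas or any mean field
approximation. In the presence of a confining potential, however weak, we
prove that the entropy is at most of order $T/\ln(1/T)$, in any dimension
and for any value of $\hbar$ and of the disorder strength. The term linear
in $T$ in the specific heat therefore vanishes exactly, solitons and two
level systems included. The cancellation comes from tunneling and tilt
symmetry, and does not rely on marginality. Without confinement we obtain
a bound linear in $T$ up to logarithms, when the impurity strengths are
broadly distributed.
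\end{abstract}
\maketitle

Why glasses have a specific heat $C_v$ nearly linear in temperature
\cite{zeller} is one of the oldest questions about disordered matter. The
usual answer postulates independent two level systems with a flat density
of splittings \cite{tls}. It is much harder to decide whether a given
Hamiltonian produces such a density, since one has to count the low lying
states of an interacting quantum system. Most of what is known comes from
mean field theory. There the marginally stable solutions of several quantum
glasses give $C_v\propto T^3$ \cite{schehr_mf}, and the competition between
harmonic modes and two level systems has been examined in an anharmonic
model \cite{maimbourg}.

Elastic systems pinned by impurities, such as density waves, domain walls
and vortex lattices, pose the same question in finite dimension. Schehr,
Giamarchi and Le Doussal treated the quantum Bragg glass with the Gaussian
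variational method (GVM) \cite{sgl,sgl_long}. They found that the
marginality condition cancels the linear term, leaving $C_v\propto T^3$ in
$d=2,3$. They left open whether excitations missed by the GVM, such as
solitons, restore a linear term by acting as two level systems. Other
approaches give conflicting answers. Harmonic modes around a ground state
lead to $T^5$ \cite{gurarie}, whereas counting classical metastable states
leads to a linear term \cite{sgl_classical,brazovskii}. Droplet theories
of quantum random magnets stress that only droplets whose tunneling
amplitude is below $T$ behave classically \cite{droplets}. We know of no
earlier bound for the full Hamiltonian that decides the fate of the linear
term.

Here we give such a bound for systems with a scalar displacement. If the
elastic matrix has a gap, which may be arbitrarily small, the entropy per
site is $O(T/\ln(1/T))$. No excitation of the model can then restore a
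linear specific heat. This turns the cancellation found in \cite{sgl} into
an exact statement, valid at all $\hbar$ and in all dimensions. The proof
gives an inequality between entropy and susceptibility in each sample, and
makes the droplet argument of \cite{droplets} rigorous as an upper bound.
It also shows that the zero frequency anomaly of the GVM solution is absent
from the exact theory as $T\to0$. For gapless elasticity we prove the bound
$T\ln^K(1/T)$, provided the impurity strengths have a power law tail.
Finally, an example shows that in the generality considered the logarithm
cannot be replaced by a power of $T$.

We consider $N$ particles of mass $\mu$, with displacements $u_x$ and
Hamiltonian
\begin{equation}
H=\sum_x\Big[\frac{p_x^2}{2\mu}+V_x(u_x)\Big]+\frac12\,u\cdot\Phi u .
\label{H}
\end{equation}
The elastic matrix is symmetric and obeys
\begin{equation}
\Phi_{xy}\le0\ \ (x\ne y),\qquad \Phi\ge\kappa>0,\qquad
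\Phi_{xx}\le\lambda^2\kappa ,
\label{Phi}
\end{equation}
where the second condition bounds its eigenvalues. The main example is
$\Phi(q)\simeq cq^2+\kappa$, with the usual confining term \cite{mp}. Pure
$cq^2$ elasticity in a slab with clamped faces is another. At lowest order
in $\hbar$, the GVM specific heat depends on $\kappa$ only through
$\kappa+\Sigma$, where $\Sigma$ is the pinning self-energy. Marginality
fixes this sum, so a small $\kappa$ leaves the $T^3$ prediction unchanged.

The potentials $V_x$ are independent, with $\overline{|V_x(0)|}<\infty$,
and the law of each is invariant under $V_x(u)\to V_x(u+w)$. The maximal
pinning force $f_x=\sup_u|V_x'(u)|$ satisfies $\overline{f_x^2}\le f^2$.
This includes the Gaussian periodic disorder of the Bragg glass, with
correlator $\sum_K\Delta_K\cos Ku$ and $\sum_K|K|\sqrt{\Delta_K}<\infty$.
We write $F$, $S$ and $E_0$ for the free energy, entropy and ground state
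energy of a sample. Our object is the entropy per site
$s(T)=\overline S/N=\int_0^T C_v\,dT'/T'$, and all bounds are uniform in
$N$. Until further notice we set $k_B=\hbar=\mu=\kappa=1$ and work in a
fixed sample.

Thermal averages $\langle\cdots\rangle$ are taken over paths $u_x(\tau)$ of
period $\beta=1/T$. Their measure is the Gaussian one of covariance
\begin{equation}
G(\tau)=\frac{\cosh[\Omega(\beta/2-\tau)]}{2\Omega\sinh(\beta\Omega/2)},
\qquad \Omega=\sqrt\Phi ,
\label{G}
\end{equation}
reweighted by $\exp[-\sum_x\int_0^\beta V_x\,d\tau]$. We write
$\langle g;g'\rangle$ for a connected correlation. A subscript
$\mathcal F$ means that $u$ is fixed at a finite set $\mathcal F$ of
space-time points. All couplings, in space and in time, are ferromagnetic,
so the joint density of finitely many $u_x(\tau)$ is log-supermodular. The
FKG inequalities \cite{fkg} then state that, for increasing functions $g$
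and $g'$, one has $\langle g;g'\rangle_{\mathcal F}\ge0$, and that
$\langle g\rangle_{\mathcal F}$ increases with the fixed values. In
particular $\langle g\rangle_{\mathcal F}$ and
$\langle g'\rangle_{\mathcal F}$ are positively correlated, which gives
\begin{equation}
\big\langle\,\langle g;g'\rangle_{\mathcal F}\,\big\rangle
\le\langle g;g'\rangle .
\label{cond}
\end{equation}

We first relate the entropy to the memory kept by a path over half a
period. Let $\rho=e^{-\beta H}/Z$, and let $\psi(u,v)>0$ be the kernel of
$\rho^{1/2}$. The joint density of $u=u(0)$ and $v=u(\beta/2)$ is $\psi^2$,
and both have the same marginal $p$. Their mutual information is
$\mathcal I=\langle\ln[\psi^2/p(u)p(v)]\rangle$. Taking $\sqrt p$ as a trial
state for the largest eigenvalue of $\rho^{1/2}$, and using Jensen's
inequality, we get
\begin{equation*}
e^{-\beta(E_0-F)/2}\ge\big\langle\sqrt{p(u)p(v)}/\psi\big\rangle
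\ge e^{-\mathcal I/2}.
\end{equation*}
Since $E_0-F=\int_0^TS\,dT'$ and $S$ increases with $T$,
\begin{equation}
\tfrac12S(T/2)\le\beta(E_0-F)\le\mathcal I .
\label{SI}
\end{equation}
For related uses of positive wavefunctions see \cite{hastings}.

To estimate $\mathcal I$ we need some control of the path measure. Set
$\ell=\beta^{1/4}$ and $\epsilon=12\lambda^2e^{-\ell}$, and assume
\begin{equation}
\beta\ge200,\qquad \epsilon\ln\beta\le1 .
\label{lowT}
\end{equation}
Let $J$ be a finite set of points $i=(x,\tau)$, lying on time slices that
are at least $\ell$ apart. Write the joint density of the $u_i$ as
$\exp[-\frac12u\cdot Qu+\Psi(u)]$, where $Q$ is the inverse of $G$
restricted to $J$. We claim that
\begin{eqnarray}
&&\Big|\frac{\partial\Psi}{\partial u_{x,\tau}}\Big|\le b_x\equiv
1+2\lambda\sum_y\Phi^{-1}_{xy}f_y ,\label{lip}\\
&&0\le-Q_{ij}\le\epsilon\quad\text{for $i,j$ on different slices}.
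\label{Q}
\end{eqnarray}
Note that $b_x\ge1$, because $\Phi^{-1}$ has nonnegative entries.

Indeed, under the Gaussian measure one has
$u_j=\sum_{i\in J}h_i(j)u_i+\tilde u_j$ at any point $j$, with $\tilde u$
independent of the values on $J$. By FKG, $h_i$ and $G$ are nonnegative, so
$G_{ji}=\sum_{i'}h_{i'}(j)G_{i'i}\ge h_i(j)G_{ii}$. From (\ref{G}) we have
$G_{ii}\le1$ and $G_{ii}\ge\frac12(\Phi^{-1/2})_{xx}\ge1/2\lambda$. Hence
\begin{equation}
0\le h_i(j)\le2\lambda\,G_{ij}.
\label{h}
\end{equation}
Up to a constant, $e^\Psi$ is the average over $\tilde u$ of
$\exp[-\sum_y\int V_y\,d\tau]$. Eq.~(\ref{lip}) thus follows from (\ref{h})
and $\int_0^\beta G\,d\tau=\Phi^{-1}$. Next, $-Q_{ij}/Q_{ii}$ is the
coefficient $h_j(i)$ for the set $J\setminus\{i\}$. It is at most
$4\lambda e^{-\ell}$, since $G_{ij}\le2e^{-\ell}$ on different slices. The
quantity $Q_{ii}$ is an inverse conditional variance, so it can only grow
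when $J$ is enlarged to complete slices. It then equals
$(\Omega\coth\ell_1\Omega+\Omega\coth\ell_2\Omega)_{xx}\le3\lambda$, where
$\ell_1,\ell_2$ are the distances to the neighboring slices. This proves
(\ref{Q}). When $J$ is a single point, an integration by parts gives
$\langle u_x^2\rangle\le1+b_x\langle u_x^2\rangle^{1/2}$, and so
$\langle|u_x|\rangle\le2b_x$.

We now reveal the slice $\tau=0$ one site at a time. Order the sites, and
for each $x$ let $\mathcal F$ consist of the $u_y(0)$ with $y<x$. Let
$p_v(z)$ be the density of $u_x(0)$ given $\mathcal F$ and $v$, and let
$p_0=\langle p_v\rangle_{\mathcal F}$. The chain rule gives
$\mathcal I=\sum_x\langle\mathcal I_x\rangle$, with
\begin{equation*}
\mathcal I_x=\Big\langle\int dz\,p_v\ln\frac{p_v}{p_0}\Big\rangle_{\!\mathcal F}
\le\Big\langle\int dz\,(p_v-p_0)\ln p_v\Big\rangle_{\!\mathcal F},
\end{equation*}
where we used $\ln p_0\ge\langle\ln p_v\rangle_{\mathcal F}$. Terms of
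$\ln p_v$ that depend only on $z$, or only on $v$, drop out of the last
expression. What remains is a bilinear term, controlled by (\ref{Q}), and
$\Psi$, which we integrate by parts in $z$ using (\ref{lip}). The result is
\begin{equation}
\mathcal I_x\le\epsilon\sum_y\langle u_x(0);v_y\rangle_{\mathcal F}
+b_x\int dz\,\|\sigma\|_v .
\label{Ix}
\end{equation}
Here $\sigma$ is the signed measure defined by
\begin{equation*}
\sigma(g)=\langle\mathbf 1_{u_x(0)>z}\,;g\rangle_{\mathcal F},
\end{equation*}
and $\|\sigma\|_v$ is the supremum of $\sigma(g)$ over functions of $v$ with
$|g|\le1$. Thus $\sigma$ compares the paths that start above and below $z$
at site $x$.

The central point is that tunneling erases this difference by the time
$\beta/2$, unless it involves a large total displacement. We show this by a
coupling argument of Doeblin type. Let $\tau_n=\beta/4+n\ell$ for
$0\le n\le M=\lfloor\beta/4\ell\rfloor-1$, and let
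$X_n=(u(\tau_n),u(-\tau_n))$. Fixing $X_n$ cuts the time circle into two
independent arcs, so $u(0),X_0,\dots,X_M,v$ is a Markov chain. Since
$\sigma$ has zero total mass, its marginal on $X_n$ is
$t_n(\alpha^+-\alpha^-)$, where $t_n\ge0$ and $\alpha^\pm$ are mutually
singular probability measures. The Markov property gives
$\|\sigma\|_v\le2t_M$. We also define $D_n=\sigma(b\cdot X_n)$, with the
weight $b_y$ on both slices.

Fix $n$ with $t_n>0$. By FKG, $\sigma(g)\ge0$ for every increasing $g$.
Strassen's theorem \cite{strassen} then provides a random pair $X^\pm$, of
laws $\alpha^\pm$, such that all components of $\delta=X^+-X^-$ are
nonnegative. Let $P^\pm$ be the law of $X_{n+1}$ given $X_n=X^\pm$, and let
$\delta'\ge0$ be the difference between the means of $P^+$ and $P^-$. The
average of $b\cdot(\delta+\delta')$ over the pair is $(D_n+D_{n+1})/t_n$.
With $L=\frac16\ln\beta$, the event $b\cdot(\delta+\delta')\le L$ therefore
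has probability at least $1-(D_n+D_{n+1})/(Lt_n)$.

On this event we apply (\ref{lip}) and (\ref{Q}) to the four slices of
$X_n$ and $X_{n+1}$. Up to a constant, $\ln(P^+/P^-)$ is the sum of the
bilinear term $-\delta\cdot QX_{n+1}$ and a term bounded by $b\cdot\delta$.
Hence
\begin{equation*}
\int(P^+-P^-)\ln\frac{P^+}{P^-}\le\epsilon L^2+2L\le3L .
\end{equation*}
The left side bounds the relative entropy $\mathcal D$ of $P^+$ with respect
to $P^-$. The Bretagnolle-Huber inequality
$\int\min(P^+,P^-)\ge\frac12e^{-\mathcal D}$ \cite{bh} shows that the two
laws overlap by at least $\eta=\frac12e^{-3L}=\frac12\beta^{-1/2}$. The
marginal of $\sigma$ on $X_{n+1}$ is $t_n$ times the average of $P^+-P^-$,
in which the overlap cancels. We conclude that
\begin{equation}
t_{n+1}\le(1-\eta)\,t_n+\eta\,\frac{D_n+D_{n+1}}{L}.
\label{rec}
\end{equation}
This also holds trivially when $t_n=0$.

The displacements $D_n$ are controlled by the static susceptibility
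\begin{equation*}
\chi=\int_0^\beta\Gamma(\tau)\,d\tau,\qquad
\Gamma(\tau)=\langle b\cdot u(0);b\cdot u(\tau)\rangle .
\end{equation*}
By its spectral representation, $\Gamma$ is positive, symmetric about
$\beta/2$ and decreasing on $[0,\beta/2]$. Thus
$\Gamma(\tau_n)\le2\chi/\beta$ and $\Gamma(\beta/2)\le\chi/\beta$. Since
$\int dz\,D_n=\langle u_x(0);b\cdot X_n\rangle_{\mathcal F}$,
Eq.~(\ref{cond}) gives
\begin{equation}
\sum_xb_x\Big\langle\int dz\,D_n\Big\rangle\le2\Gamma(\tau_n)
\le\frac{4\chi}{\beta}.
\label{Dsum}
\end{equation}
Moreover $t_0\le P(1-P)$, where $P$ is the probability that $u_x(0)>z$
given $\mathcal F$. This implies
$\langle\int dz\,t_0\rangle\le\langle|u_x|\rangle\le2b_x$. Iterating
(\ref{rec}), with $\eta M\ge\ell/10$, we find
\begin{equation}
\sum_xb_x\Big\langle\int dz\,t_M\Big\rangle\le
\frac{48\chi}{\beta\ln\beta}+2e^{-\ell/10}|b|^2 .
\label{tsum}
\end{equation}
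By (\ref{cond}), the first term of (\ref{Ix}) contributes at most
$\epsilon\Gamma(\beta/2)\le\chi/(\beta\ln\beta)$ to $\mathcal I$. Combining
this with (\ref{SI}) and (\ref{tsum}), we obtain
\begin{equation}
\beta(E_0-F)\le\frac{100\,\chi}{\beta\ln\beta}
+4e^{-\beta^{1/4}/10}\,|b|^2 .
\label{sample}
\end{equation}
This holds under (\ref{lowT}) for any potentials with bounded forces,
random or not.

The disorder enters only now, through the statistical tilt symmetry
\cite{sts}. We condition on the $f_x$, which fixes $b$ and preserves the
shift invariance of the $V_x$. A source $-h\,b\cdot u$ in $H$ is removed by
the shift $u\to u+h\Phi^{-1}b$, which does not change the law of the
disorder. Hence the averaged free energy decreases by exactly
$\frac12h^2\,b\cdot\Phi^{-1}b$. Taking the second difference in $h$, and
using Fatou's lemma as $h\to0$, gives
\begin{equation}
\overline\chi\le\overline{b\cdot\Phi^{-1}b}\le\overline{|b|^2}
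\le2N(1+4\lambda^2f^2).
\label{sts}
\end{equation}
Averaging over a field to limit degeneracies is in the spirit of
\cite{wegner}. We insert (\ref{sts}) in (\ref{sample}), use (\ref{SI}), and
restore the units with $T_\kappa=\hbar\sqrt{\kappa/\mu}$. This yields our
main result,
\begin{equation}
s(T)\le10^3\Big(1+\frac{4\lambda^2f^2}{\kappa T_\kappa}\Big)
\frac{T/T_\kappa}{\ln(T_\kappa/T)},
\label{main}
\end{equation}
valid when $T/T_\kappa$ is below a constant that depends only on $\lambda$.

Since $C_v\ge0$, its average over $[T/2,T]$ is at most $2s(T)$. A law
$C_v\simeq\gamma_0T$ with $\gamma_0>0$ is therefore impossible, also in the
thermodynamic limit. The mechanism is simple. Two states can stay degenerate
on the scale $T$ only if they differ by a total displacement of order
$\ln\beta$ or more. Such a pair contributes heavily to $\chi$, whose average
is fixed by symmetry, so these pairs must be rare. If $\Phi$ is translation
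invariant and the forces are uniformly bounded, $b$ can be taken uniform,
and only invariance under a common shift of all $V_x$ is needed.
Eq.~(\ref{main}) then also covers spatially correlated disorder and
incommensurate substrates with a random global phase.

The same estimates test the structure of the variational solution. Take
$\mathcal F$ empty for every $x$, which leaves (\ref{Dsum}) and
(\ref{tsum}) valid, and write
$\langle u_x(0);v_x\rangle=\int dz\,\sigma(v_x)$. By (\ref{lip}) and
(\ref{h}), the mean of $v_x$ given $X_M$ is a linear form with coefficients
in $[0,\epsilon]$, plus a term bounded by $b_x$. Hence
$\sigma(v_x)\le\epsilon D_M+2b_xt_M$. It follows that
$\sum_x\langle u_x(0);v_x\rangle$ is also bounded by the right side of
(\ref{sample}), so that
\begin{equation}
\frac\beta N\sum_x\overline{\langle u_x(0);u_x(\beta/2)\rangle}
=O\Big(\frac1{\ln\beta}\Big).
\label{anomaly}
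\end{equation}
In the GVM, replica symmetry breaking produces a jump $\Sigma$ of the
self-energy at zero Matsubara frequency \cite{sgl_long}. The left side of
(\ref{anomaly}) then tends to
$\int_q[(cq^2+\kappa)^{-1}-(cq^2+\kappa+\Sigma)^{-1}]>0$. For one component
this anomaly does not survive as $T\to0$. The GVM is thus right about the
linear term in $C_v$, although the exact cancellation has a different
origin.

We now remove the confinement. Take a cube of $\mathbb Z^d$ with clamped
boundary, and $\Phi=-c\nabla^2$ with the lattice Laplacian. We set
$\hbar=\mu=1$ and take the period of the disorder as the unit of length.
The potential is
\begin{equation}
V_x(u)=U_x(u)+\frac{A_x}2\min_{k\in\mathbb Z}(u-\theta_x-k)^2 .
\label{strong}
\end{equation}
Here $U_x$ is a periodic disorder as above, for instance the Gaussian one,
and $f_x$ now denotes its maximal force. The second term describes
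impurities with piecewise parabolic wells \cite{nf}. The phases $\theta_x$
are uniform, the strengths $A_x\ge0$ are identically distributed with
$\overline{A^2}<\infty$, and all these variables are independent. The
impurities may be arbitrarily dilute, but we require
${\rm Prob}(a\le A\le2a)\ge a^{-\gamma}$ for some $\gamma$ and all large
$a$. Then there is a constant $K(d,\gamma)$ such that, at low $T$ and for
all large cubes,
\begin{equation}
s(T)\le T\ln^K(1/T).
\label{massless}
\end{equation}
The reason, as we now show, is that rare strong impurities hold their
particles in one well during the time $\beta$, and so generate the missing
gap.

Let $n=\lceil4\ln\beta\rceil$ and $a=2\times10^4n^2$. Divide the cube into
boxes with sides between $\xi$ and $2\xi$, where $\xi$ is the least integer
with $\xi^d\ge12a^\gamma\ln\beta$. In each box choose the first site $y$
with $a\le A_y\le2a$ and $f_y\le a/200$, and call it a pin. If there is
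none, make the first site of the box a pin by resetting $A=a$ and $U=0$
there. The other sites of a box all fail with probability at most
$\beta^{-5}$. The resetting therefore changes the average of
$\beta(E_0-F)$ by $O(Na\beta^{-4})$. From now on we condition on all $A_x$
and $f_x$, which preserves the shift invariance of the disorder.

A pin is almost never found near a cusp of its potential. Let $W_r$ be the
set of $u_y$ within distance $r$ of a cusp, and let $0\le g(u_y)\le1$ vanish
outside $W_{1/5}$. We use the energy-entropy inequality \cite{br}
\begin{equation*}
\beta\langle O^\dagger[H,O]\rangle\ge\langle O^\dagger O\rangle
\ln\big(\langle O^\dagger O\rangle/\langle OO^\dagger\rangle\big)
\end{equation*}
with $O=e^{\pm ip_y/2}g$, and average over the two signs. The elastic force
cancels in this average. On $W_{1/5}$ the translation by $\pm\frac12$ then
changes the potential energy by at most $-a/40+a/400+dc/4\le-a/50$. The
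kinetic term gives $\frac12\langle g'^2\rangle$. Since $OO^\dagger\le1$ and
$-Tw\ln w\le w+e^{-\beta}$ for $0\le w\le1$, we find
\begin{equation*}
\langle g^2\rangle\le\frac{50}a\langle g'^2\rangle+e^{-\beta}.
\end{equation*}
Let $P_j$ be the probability of $W_r$ at $r=(1+j/n)/10$. A function $g$ that
interpolates linearly between two consecutive such sets gives
$P_j\le P_{j+1}/4+e^{-\beta}$ for $0\le j<n$. Hence in every sample
\begin{equation}
{\rm Prob}(u_y\in W_{1/10})\le\beta^{-5}.
\label{barrier}
\end{equation}

This allows us to treat the well indices $k=(k_y)$ of the pins as static
variables. Let $H_k$ be obtained from $H$ by keeping only the parabola
$k_y$ at each pin $y$. Since $H\le H_k$, we have $E_0\le E_0(k)$. Choose a
smooth function $\varphi(u)$, equal to $1$ for $|u|\le\frac25$ and to $0$
for $|u|\ge\frac35$, whose integer translates have squares that sum to $1$.
Set $\varphi_k=\prod_y\varphi(u_y-\theta_y-k_y)$, and use
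$\bigoplus_k\varphi_k\rho\,\varphi_k$ as a trial state for
$\bigoplus_kH_k$. Its entropy is at least $S$, because it is obtained from
$\rho$ by an isometry followed by the removal of off-diagonal blocks. Its
energy follows from the localization formula \cite{cfks}
\begin{equation*}
\sum_k\varphi_kH\varphi_k=H+\frac12\sum_k|\nabla\varphi_k|^2 .
\end{equation*}
Both the gradient term and $H_k-H$ contribute only when a pin lies in
$W_{1/10}$. By (\ref{barrier}), the energy thus exceeds $\langle H\rangle$
by $O(Na\beta^{-5})$. Let $\tilde Z=\sum_kZ_k$ and $\pi_k=Z_k/\tilde Z$, and
let $S_\pi$ be the Shannon entropy of $\pi$. The Gibbs variational principle
gives
\begin{eqnarray}
\beta(E_0-F)&\le&\sum_k\pi_k\,\beta\,[E_0(k)-F_k]+S_\pi\nonumber\\
&&+\,O(Na\beta^{-4}).
\label{split}
\end{eqnarray}

After a translation of $u$, each $H_k$ has the form (\ref{H}). Its elastic
matrix $\tilde\Phi$ is $\Phi$ plus the springs $A_y$ at the pins, and its
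maximal forces are at most $f_x+A_x/2$ off the pins and $f_y$ at the pins.
Joining each site to the pin of its box by a path shows that the gap of
$\tilde\Phi$ is at least a constant times $\xi^{-d-1}$. Thus $1/\kappa$ and
$\lambda$ are bounded by powers of $\ln\beta$. After rescaling,
(\ref{lowT}) holds at low $T$, and (\ref{sample}) applies with a vector $b$
that does not depend on $k$.

The tilt argument survives as an inequality. Shift by $\pm h\tilde\Phi^{-1}b$
all the potentials other than the parabolas of the pins. This leaves
$\overline{\ln\tilde Z}$ unchanged. In $H_k$ it amounts to a source
$\mp h\,b\cdot u$, a constant $\frac12h^2\,b\cdot\tilde\Phi^{-1}b$, and a
constant odd in $h$. Jensen's inequality gives
$\ln[\tilde Z(h)/\tilde Z]\ge\sum_k\pi_k\ln[Z_k(h)/Z_k]$. Adding the two
signs and letting $h\to0$, we get
\begin{equation*}
\overline{\textstyle\sum_k\pi_k\chi_k}\le
\overline{b\cdot\tilde\Phi^{-1}b},
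\end{equation*}
which replaces (\ref{sts}). The first term of (\ref{split}) is therefore, on
average, at most $NT$ times a power of $\ln\beta$.

It remains to bound $S_\pi$. For pins $y,y'$ in adjacent boxes, add the
source $-h(\theta_y+k_y-\theta_{y'}-k_{y'})$ to $H_k$. Let $e_y$ be the unit
vector at $y$, and $w=\Phi^{-1}(e_y-e_{y'})$. The source is removed by
shifting $u$ by $hw$ and the centers of the parabolas by
$h(w+e_y/A_y-e_{y'}/A_{y'})$, which again preserves the law of the disorder.
The effective resistance $w_y-w_{y'}$ is at most the length of a connecting
path divided by $c$. Hence
\begin{equation*}
\overline{{\rm Var}_\pi(k_y-k_{y'})}\le T\,(4d\xi/c+2/a).
\end{equation*}
The same bound holds for $k_y$ itself in a corner box. Now an integer
variable $m$ has entropy at most $4\,{\rm Var}(m)\ln\beta+3/\beta$. To see
this, compare its law with one proportional to $\beta^{-(m-m_0)^2}$, where
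$m_0$ is the integer nearest to its mean. The corner value and the
differences along a spanning tree of the boxes determine $k$. Subadditivity
then gives $\overline{S_\pi}=O(NT\xi\ln\beta)$. Together with (\ref{split})
and (\ref{SI}), this proves (\ref{massless}).

The potential (\ref{strong}) also shows that (\ref{main}) is optimal up to
logarithms. Take uncoupled sites, $\Phi=1$, with $U_x=0$, and consider a
site with $a\le A\le2a$ and $|\theta-\frac12|\le T$. The energies
\begin{equation*}
E_0(k)=\tfrac12\sqrt{1+A}+\frac{A(\theta+k)^2}{2(1+A)}
\end{equation*}
are lowest for $k=0$ and $k=-1$, and these two differ by at most $T$. The
proof of (\ref{barrier}) and the localization formula also apply to the
ground state, and give $E_0\ge\min_kE_0(k)-o(T)$. The two Gaussian ground
states, cut off inside their wells, are trial states with disjoint supports
and energy errors $o(T)$. The gap of the site is thus below $2T$, and its
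entropy exceeds $\ln(1+e^{-2})$. Such sites have probability at least
$2Ta^{-\gamma}$, so $s(T)\ge{\rm const}\times T\ln^{-2\gamma}(1/T)$. In
particular, no $T^3$ law can hold for all the models covered by
(\ref{main}).

Let us specify the range of these results. They concern equilibrium
quantities as $T\to0$, and we made no attempt to optimize the constants,
which are far from realistic. The prefactor in (\ref{main}) diverges as
$\hbar\to0$, so the bound is compatible with a wide window of nearly linear
behavior and with the classical linear term of \cite{sgl_classical}. It also
diverges as $\kappa\to0$. The gap cannot simply be dropped from
(\ref{Phi}), since a pure harmonic chain has $s\propto T$. For $\kappa=0$ we
have only the weaker bound (\ref{massless}), and it does not cover purely
Gaussian disorder, where very strong impurities are too rare. The FKG
property requires a scalar displacement. The results therefore apply to
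density waves and interfaces, but not to vector displacements or to
dislocations.

To summarize, a confined quantum elastic system with one component has no
linear term in its specific heat, whatever the dimension and the strength of
pinning. Two level systems can come within logarithms of such a term, but
tunneling and tilt symmetry prevent them from reaching it. Whether the same
holds for the unconfined Bragg glass with Gaussian disorder, and for
lattices with several components, remains open.

\end{document}
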